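# Eyring–Kramers Formulae and a Non-Exponential Transition Law for the Edge–Triangle Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Glauber dynamics of the edge–triangle exponential random graph at low temperature, in the region where one phase is unstable under the modification of a single vertex. We prove that the number of modified vertices converges to an explosive pure birth process. This yields Eyring–Kramers formulae, with explicit prefactors, for the spectral gap, the mixing time and the mean transition time. The transition time is not asymptotically exponential.

## 1. Introduction

Exponential random graphs are Gibbs measures whose energy is a combination of subgraph counts. The basic example, which rewards triangles, goes back to Strauss [17]. Its first order phase transition was described by Park and Newman [16] and proved by Chatterjee and Diaconis [6]. These measures are usually sampled by Glauber dynamics, so one would like to know how long this dynamics takes to change phase.

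In 2008, Bhamidi, Bresler and Sly [2] proved that the dynamics mixes in $\Theta(n^2\log n)$ steps at high temperature, and needs at least $e^{cn}$ steps at low temperature. Their bound leaves open the asymptotic behavior of the low-temperature mixing time and the law of the transition time.

Later, Bresler, Nagaraj and Nichani [4] showed that mixing is fast from a suitable Erdős–Rényi graph. They also found metastable states, lying inside the equilibrium phase, in which one vertex has an atypical degree.

For mean-field spin systems the picture is much more precise. The transition time is asymptotically exponential [5], its mean is given by an Eyring–Kramers formula [3], and the passages between wells can be described by a finite Markov chain [1].

In this article, we obtain results of the same precision for the edge–triangle model, in an explicit open part of the low-temperature region. The answer has a different form. The limiting chain has infinitely many states and explodes, and the transition time converges to an infinite sum of independent exponential variables.

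### Recent progress

Winstein [18, 19] and Mukherjee and Winstein [15] studied concentration, edge marginals and central limit theorems inside a phase. Those works concern the equilibrium within a well, and not the exit from it. Kim and Lee [9] found the sharp mixing time of the Curie–Weiss–Potts model, which has finitely many wells. Finite sums of exit times, for metastable states in series, appear in Cirillo, Nardi and Spitoni [8].

**The mechanism.** In a phase of density $p$, the edges at one vertex behave like the spins of a Curie–Weiss model. This auxiliary model may have a second well, at a density $a$, which is deeper than the one at $p$. We call a vertex of degree about $an$ a *defect*.

Creating a defect requires crossing a barrier of height $\gamma n$. Each defect changes the environment of the other vertices by $O(1/n)$, so it changes their barrier by $O(1)$. We show that it multiplies their rate of conversion by a constant $\rho>1$. The waiting times for successive defects are therefore summable, and all of them contribute to the lifetime of the phase.

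**The method.** We use two steps of the resolvent approach of Landim, Marcondes and Seo [11, Sections 6 and 7]. Local mixing makes the solution of a resolvent equation almost constant on each well. An equation for these constants is then found by integrating against an equilibrium potential, which we replace by an explicit approximation, as in [12].

The convergence theorem of [11] is for finitely many wells, and its extension to countably many wells [10] has a compactness hypothesis that excludes explosion. We therefore derive the reduced equation uniformly up to $O(\log n)$ defects, and use monotonicity to identify its boundary condition at infinity. The prefactor requires the partition function of the other vertices to relative precision $o(1)$.

**Directions for future research.** We do not treat the part of the low-temperature region in which condition (U) below fails for both phases, nor Hamiltonians containing other subgraph counts. We expect the same limit law for ferromagnetic models with a similar one-vertex landscape.

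## 2. Main results

### 2.1. Phases and defects

Fix $h\in\mathbb R$ and $\alpha>0$. For a simple graph $X$ on $V=\{1,\dots,n\}$ with $e(X)$ edges and $t(X)$ triangles, let
$$
H(X)=h\,e(X)+\frac{\alpha}{n}\,t(X),\qquad \mu_n(X)\propto e^{H(X)} .
$$
Write $\sigma(z)=e^z/(1+e^z)$ and
$$
d_u=\frac1n\sum_wX_{uw},\qquad c_{uv}=\frac1n\sum_wX_{uw}X_{vw},\qquad \sigma_{uv}=\sigma(h+\alpha c_{uv}).
$$
In the Glauber dynamics $(X_t)$, each pair $uv$ is updated at rate one, and it becomes an edge with probability $\sigma_{uv}$. The generator $L_n$ is reversible for $\mu_n$. Using the same clocks and the same uniform variables for all initial graphs gives the *grand coupling*, which preserves inclusion.

Let $\varphi(x)=\sigma(h+\alpha x^2)$. We assume that the temperature is low, in the sense that $\varphi$ has three fixed points $p_-<p_0<p_+$. The derivative of $\log\frac{x}{1-x}-\alpha x^2$ has the sign of $1-2\alpha x^2(1-x)$. It follows that
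$$
p_-<2/3<p_+,\qquad \varphi'(p_\pm)=2\alpha p_\pm^2(1-p_\pm)<1 .
$$
We call $p_\pm$ the phases. For a phase $r$, let
$$
\Phi_r(q)=hq+\frac{\alpha r}{2}q^2-I(q),\qquad I(q)=q\log q+(1-q)\log(1-q).
$$
The critical points of $\Phi_r$ solve $q=\sigma(h+\alpha rq)$, and $r$ is a nondegenerate local maximum.

**Condition (U).** One of the phases, denoted by $p$, is not a global maximum of $\Phi:=\Phi_p$.

We assume (U) throughout, and denote the other phase by $p^*$. The next lemma is proved in Section 9.

**Lemma 2.1.** *Condition (U) is equivalent to $(2p-1)(2h+\alpha p)<0$. Under this condition:*

1. *$\Phi$ has exactly three critical points, all nondegenerate: $p$, the global maximum $a$, and a local minimum $s$ between them.*
2. *$a<p$ if $p=p_+$, and $a>p$ if $p=p_-$. The number $\sqrt{ap}$ lies strictly between $p^*$ and $p_0$.*
3. *$p^*$ is the only critical point of $\Phi_{p^*}$.*

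Both cases occur. The dense phase satisfies (U) when $h=-c\alpha$ with $1/2<c<1$ and $\alpha$ is large. The sparse phase satisfies it when $p$ is small, $\alpha=p^{-3/2}$ and $h=\log\frac p{1-p}-\sqrt p$.

### 2.2. Wells and time-scale

For a vector $x=(x_u)$ of positive numbers, write $X\preceq x$ if $d_u\le x_u$ and $c_{uv}\le x_ux_v$ for all $u\ne v$. Define $X\succeq x$ by the reverse inequalities. Numbers are identified with constant vectors.

For $A\subset V$, let $x^A_u=a$ on $A$ and $x^A_u=p$ off $A$. Let $x^\infty=p^*$. The wells are
$$
\mathcal E^A(\delta)=\{x^A-\delta\preceq X\preceq x^A+\delta\},\qquad \mathcal E^k=\bigcup_{|A|=k}\mathcal E^A ,
$$
where $\mathcal E^A=\mathcal E^A(\delta)$ and $\delta>0$ is fixed and sufficiently small. Thus $\mathcal E^k$ is the phase $p$ with $k$ defects, and $\mathcal E^\infty$ is the phase $p^*$.

Set $\omega=p(1-p)$, $\beta=\alpha p\omega<1/2$, $\chi=\omega/(1-2\beta)$, and
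$$
b_0=\frac{\alpha\beta\omega}{1-\beta}-2\alpha p^2+\frac{\alpha^2(1-2p)}2\Big(\frac{2p^2\omega}{1-\beta}+\omega^2\Big),
$$
$$
K(q,q')=\log\big(1+e^{h+\alpha qq'}\big)+\frac{\alpha^2\chi}{2}\,q^2q'^2,
$$
$$
\Psi(q)=-\frac{\alpha pq}2+\frac{\alpha\chi b_0q^2}2+\frac{\alpha^2}4\Big[\omega q^2(1-q^2)+\frac{2\beta\omega}{1-\beta}q^3(1-q)+\chi q^4\Big]-K(q,p).
$$
The barrier, the prefactor and the time-scale are
$$
\gamma=\Phi(p)-\Phi(s),\qquad \kappa=\frac{e^{\Psi(s)-\Psi(p)}}{2\pi}\sqrt{(1-\beta)\big(\alpha ps(1-s)-1\big)},\qquad \theta_n=\frac{e^{\gamma n}}{\kappa n}.
$$
Finally, let
$$
\log\rho=K(s,a)-K(s,p)-K(p,a)+K(p,p).
$$
Since $\partial_q\partial_{q'}K>0$ and $s,a$ are on the same side of $p$, we have $\rho>1$.

Let $\mathbf k(t)$ be the Markov chain on $\{0,1,\dots\}\cup\{\infty\}$ which jumps from $k$ to $k+1$ at rate $\rho^k$ and stays at $\infty$ after it explodes. Its explosion time from $0$ is
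$$
\zeta=\sum_{k\ge0}\rho^{-k}E_k ,
$$
where the $E_k$ are independent exponential variables of mean one.

### 2.3. Statement of the results

**Theorem 2.2.** *For all $k,j_1,\dots,j_m\in\{0,1,\dots\}\cup\{\infty\}$ and $0<t_1<\dots<t_m$, uniformly in $X\in\mathcal E^k$,*
$$
\lim_{n\to\infty}\mathbf P_X\big[X_{t_i\theta_n}\in\mathcal E^{j_i},\ 1\le i\le m\big]=P_k\big[\mathbf k(t_i)=j_i,\ 1\le i\le m\big].
$$

Let $D_n(t)=\max_X\|\mathbf P_X[X_t\in\cdot\,]-\mu_n\|_{\rm TV}$. Denote by ${\rm gap}_n$ the spectral gap of $L_n$, and by $\tau_n$ the hitting time of $\mathcal E^\infty$.

**Theorem 2.3.** *The following hold as $n\to\infty$.*

1. *$D_n(t\theta_n)\to P[\zeta>t]$ for every $t>0$. In particular, the $\epsilon$-mixing time is $(t_\epsilon+o(1))\theta_n$, where $P[\zeta>t_\epsilon]=\epsilon$, and there is no cutoff.*
2. *${\rm gap}_n=(1+o(1))\,\kappa\, n\,e^{-\gamma n}$.*
3. *Uniformly over initial graphs in $\mathcal E^0$, $\tau_n/\theta_n$ converges in law to $\zeta$, and*
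$$
\mathbf E_X[\tau_n]=(1+o(1))\,\frac{\rho}{\rho-1}\,\frac{e^{\gamma n}}{\kappa n}.
$$

**Remark 2.4.** The law of $\zeta$ is not exponential, because ${\rm Var}(\zeta)/E[\zeta]^2=(\rho-1)/(\rho+1)$. Moreover, ${\rm gap}_n\,\mathbf E_X[\tau_n]$ converges to $\rho/(\rho-1)$, and not to $1$ as it does for a system with two wells.

**Remark 2.5.** The Erdős–Rényi graph $G(n,p)$ belongs to $\mathcal E^0$ with probability tending to one, so it is an admissible initial condition.

Section 3 deduces both theorems from four propositions. These are proved in Sections 4, 5, 7 and 8, and Section 6 contains the computation of the partition function.

## 3. Proof of Theorems 2.2 and 2.3

Let
$$
T_n=(\log n)^2,\qquad \eta_n=\frac{(\log n)^2}{\sqrt n},\qquad w_n=\eta_n\log n,\qquad k_n=\Big\lceil\frac{2\log n}{\log\rho}\Big\rceil .
$$
The symbol $\tilde O$ hides powers of $\log n$, and $O(n^{-\infty})$ means $O(n^{-m})$ for every $m$. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(n^{-\infty})$. All estimates are uniform in the sets and initial graphs involved.

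**Proposition 3.1 (Local mixing).** *Let $|A|\le2k_n$ or $A=\infty$. Under the grand coupling, two copies started in $\mathcal E^A$ coincide at time $T_n$ and lie in $\mathcal E^A$, w.o.p. Of the two copies started from the complete graph and the empty graph, w.o.p. one lies in $\mathcal E^0$ at time $T_n$ and the other in $\mathcal E^\infty$.*

**Proposition 3.2 (Equilibrium).** *$\mu_n(\mathcal E^\infty)\to1$.*

Coupling with a stationary copy, we obtain from these two results that
$$
\sup_{X\in\mathcal E^\infty}\ \sup_{t\ge T_n}\ \mathbf P_X[X_t\notin\mathcal E^\infty]\to0. \tag{3.1}
$$

Fix $\lambda>0$ and a function $G$ with values in $[0,1]$. Let $F$ solve
$$
\lambda F-\theta_nL_nF=\lambda G,\qquad\text{that is,}\qquad F(X)=\int_0^\infty\lambda e^{-\lambda t}\,\mathbf E_X[G(X_{t\theta_n})]\,dt. \tag{3.2}
$$
Then $0\le F\le1$ and $|L_nF|\le\lambda/\theta_n$. Hence $|F(X)-\mathbf E_XF(X_{T_n})|\le\lambda T_n/\theta_n$. Let $f(A)$ be the $\mu_n$-average of $F$ on $\mathcal E^A$. By Proposition 3.1,
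$$
F(X)=f(A)+O(n^{-\infty})\quad\text{whenever } X_{T_n}\in\mathcal E^A\text{ w.o.p. under }\mathbf P_X, \tag{3.3}
$$
and in particular on $\mathcal E^A$.

**Proposition 3.3 (Reduced equation).** *Let $|A|=k\le k_n+1$. There are numbers $\bar G(A)\in[0,1]$ and $\Theta_v$, $v\notin A$, such that*
$$
\lambda\big[f(A)-\bar G(A)\big]=\sum_{v\notin A}\Theta_v+O(n^{-\infty}),\qquad \Theta_v=\frac{\rho^k}{n}\big[f(A\cup\{v\})-f(A)+\tilde O(n^{-1/4})\big].
$$
*If $G$ is constant on $\mathcal E^A$, then $\bar G(A)$ equals this constant up to $O(n^{-\infty})$. If $(p-a)G$ is decreasing for inclusion of graphs, then $\Theta_v\ge0$ for all $v$.*

**Proposition 3.4 (Explosion).** *For every $\epsilon>0$, $\sup_{X\in\mathcal E^{k_n}}\mathbf P_X[\tau_n>\epsilon\theta_n]\to0$.*

*Proof of Theorem 2.2.* Fix $j$ and let $G$ be the indicator of $\mathcal E^j$. By symmetry, $f(A)=f_n(|A|)$. Proposition 3.3 gives, for $k\le k_n$,
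$$
\lambda\big[f_n(k)-\mathbf 1_{k=j}\big]=\rho^k\Big(1-\frac kn\Big)\big[f_n(k+1)-f_n(k)+\tilde O(n^{-1/4})\big]+O(n^{-\infty}).
$$
Thus $|f_n(k+1)-f_n(k)|\le C\rho^{-k}+\tilde O(n^{-1/4})$. Summing, we get $|f_n(k)-f_n(k_n)|\le C\rho^{-k}+o(1)$.

Since $|L_nF|\le\lambda/\theta_n$, stopping at $\tau_n\wedge\epsilon\theta_n$ and using Proposition 3.4 shows that $f_n(k_n)=f_n(\infty)+o(1)$. By (3.1), $f_n(\infty)\to\mathbf 1_{j=\infty}$. Every pointwise limit point $f$ of $f_n$ therefore satisfies
$$
\lambda f(k)-\rho^k[f(k+1)-f(k)]=\lambda\mathbf 1_{k=j},\qquad \lim_{k\to\infty}f(k)=\mathbf 1_{j=\infty}.
$$
The difference $u$ of two solutions satisfies $|u(k)|\le|u(k+1)|$ and tends to zero, so it vanishes. Hence
$$
f(k)=\int_0^\infty\lambda e^{-\lambda t}P_k[\mathbf k(t)=j]\,dt .
$$

Take $X^n\in\mathcal E^k$ and let $u_n(t)=\mathbf P_{X^n}[X_{t\theta_n}\in\mathcal E^j]$. We have shown that the Laplace transforms of $u_n$ converge. So $u_n$ converges weakly-$*$ in $L^\infty(\mathbb R_+)$ to the continuous function $P_k[\mathbf k(t)=j]$.

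We turn to pointwise convergence. For finite $j$, let $m_n(t)$ be the probability that $X_{t\theta_n}\in\mathcal E^j$ when the initial law is $\mu_n(\cdot\,|\,\mathcal E^j)$. This function is nonincreasing by the spectral theorem, and it converges weakly to $e^{-\rho^jt}$. Hence
$$
m_n(t)\to e^{-\rho^jt},\qquad t>0. \tag{3.4}
$$
By Proposition 3.1 and symmetry, any initial graph in $\mathcal E^j$ gives the probability $m_n(t)+O(n^{-\infty})$ once $t\theta_n\ge T_n$. The Markov property then yields
$$
u_n(t+t')\ge u_n(t)-\rho^j\epsilon-o(1),
$$
uniformly in $t\ge0$ and $t'\in[\epsilon/2,\epsilon]$. For $j=\infty$, the same holds without the term $\rho^j\epsilon$, by (3.1).

Apply this inequality at $t$ and at $t-t'$, average over $t'$, and let $n\to\infty$ and then $\epsilon\to0$. This gives $u_n(t)\to P_k[\mathbf k(t)=j]$ for $t>0$, which is the case $m=1$. The general case follows from the Markov property. ∎

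*Proof of Theorem 2.3.* (1) For the lower bound, start in $\mathcal E^0$ and test with the event $\mathcal E^\infty$.

For the upper bound, $D_n(t)$ is at most the probability that the copies started from the complete and empty graphs differ at time $t$. Fix $t'<t$. By Proposition 3.1, Theorem 2.2 and (3.1), both copies are in $\mathcal E^\infty$ at time $T_n+t'\theta_n$ with probability at least $P[\zeta\le t']-o(1)$. They then coalesce within time $T_n$ w.o.p. Let $t'\uparrow t$.

(2) Reversibility gives $e^{-{\rm gap}_nt}\le2D_n(t)$. Also $P[\zeta>t]\le Ce^{-t}$, because $Ee^{\zeta-E_0}<\infty$. Using (1) with $t$ large, we get $\liminf\theta_n{\rm gap}_n\ge1$.

Conversely, for $j=0$ the spectral theorem gives $m_n(1)\le\mu_n(\mathcal E^0)+e^{-\theta_n{\rm gap}_n}$. Apply (3.4) and Proposition 3.2.

(3) By (3.1) and the strong Markov property, for $t<t'$,
$$
\mathbf P_X[X_{t\theta_n}\in\mathcal E^\infty]\le\mathbf P_X[\tau_n\le t\theta_n]\le\mathbf P_X[X_{t'\theta_n}\in\mathcal E^\infty]+o(1).
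$$
This proves convergence in law. By (1), there is a $t$ such that $\max_X\mathbf P_X[\tau_n>t\theta_n]\le1/2$ for large $n$. So $\tau_n/\theta_n$ has uniform exponential tails, and its mean converges. ∎

## 4. Local mixing

We shall also need a perturbed model. Let $U\subset V$ with $|V\setminus U|=O(\log n)$, and let $(b_e)$ be indexed by the pairs in $U$, with $\max|b_e|=O(\log n)$. For a graph $Y$ on $U$, set
$$
H_b(Y)=\sum_e\Big(h+\frac{b_e}n\Big)Y_e+\frac\alpha n\,t(Y). \tag{4.1}
$$
Degrees and codegrees are still normalized by $n$. The original model is the case $U=V$, $b=0$.

### 4.1. A comparison principle

The next lemma is a version, with exceptional vertices, of the burn-in estimate of [2]. Let $x_0=\sigma(h)^2/4$.

**Lemma 4.1.** *There is $c_0>0$ with the following property. Let $\eta_n\le\eta\le x_0$ and $B\subset U$, with $|B|\le c_0\eta n$. Let*
$$
\bar x'=\varphi(\bar x)-\bar x\pm\eta,\qquad x_u'=\sigma(h+\alpha x_u\bar x)-x_u\pm\eta,
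$$
*with initial values in $[x_0,2]$ and $x_u=\bar x$ for $u\notin B$. Consider the Glauber dynamics of $H_b$.*

*With the sign $+$, if $X_0\preceq x(0)-\eta$, then w.o.p. $X_t\preceq x(t)$ for all $t\le2T_n$. With the sign $-$, if $X_0\succeq x(0)+\eta$, then w.o.p. $X_t\succeq x(t)$ for all $t\le2T_n$.*

*Proof.* The solutions remain in $[x_0,2]$. Let $Z$ be any of the quantities $\pm(d_u-x_u)$ or $\pm(c_{uv}-x_ux_v)$. The generator $L$ satisfies
$$
Ld_u=\frac1n\sum_w\sigma_{uw}-d_u,\qquad Lc_{uv}=\frac1n\sum_w(\sigma_{uw}X_{vw}+\sigma_{vw}X_{uw})-2c_{uv}.
$$
As long as all the quantities $Z$ are nonpositive, we have $\pm[\sigma_{uw}-\sigma(h+\alpha x_u\bar x)]\le O(\log n/n)$ for $w\notin B$. The vertices in $B$ or outside $U$ contribute at most $(2|B|+O(\log n))/n$. For small $c_0$ and some $c\in(0,1)$, it follows that
$$
(\partial_t+L)Z\le2|Z|-c\eta,\qquad Z(0)\le-c\eta .
$$

The jumps of $Z$ have size $1/n$ and total rate at most $2n$. Since $e^y\le1+y+y^2$ for $|y|\le1$, the function $M=\exp(c\eta nZ/4)$ satisfies
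$$
(\partial_t+L)M\le\frac{c\eta n}4\Big(2|Z|-\frac{c\eta}2\Big)M\le Cn\,e^{-c^2\eta^2n/16}.
$$
The last inequality holds because the middle term is nonpositive when $|Z|\le c\eta/4$.

Stop the process at the first violation, at which some $M$ is at least one. Dynkin's formula and a union bound show that this happens before $2T_n$ with probability at most $Cn^3T_ne^{-c^2\eta^2n/16}$. ∎

**Corollary 4.2.** *There are constants $C_0,\delta_0>0$, independent of $\delta$, such that the following hold w.o.p.*

1. *Let $|A|\le2k_n$ or $A=\infty$, and let $\eta_n\le\delta'\le\delta_0$. If $X_0\in\mathcal E^A(\delta')$, then $X_t\in\mathcal E^A(C_0\delta')$ for $t\le2T_n$, and $X_t\in\mathcal E^A(C_0\eta_n)$ for $T_n\le t\le2T_n$. This also holds for $H_b$.*
2. *Let $|A|<2k_n$ and $v\notin A$. Let $x=x^A$ off $v$, and $w_n/2\le|x_v-s|\le2w_n$. Suppose that $x-C\eta_n\preceq X_0\preceq x+C\eta_n$. Then $X_{T_n}\in\mathcal E^A$ if $x_v$ is on the same side of $s$ as $p$, and $X_{T_n}\in\mathcal E^{A\cup\{v\}}$ otherwise.*
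3. *Fix $y\in[2x_0,1]\setminus\{p_0\}$, and let $r$ be the phase on the same side of $p_0$ as $y$. Let $x=y$ off a set $B$, and $2x_0\le x_u\le1$ on $B$. Suppose that $X_0\preceq x$ if $y<p_0$, and that $X_0\succeq x$ if $y>p_0$. If $B=\varnothing$, or if $r=p^*$ and $|B|=o(n)$, then $r-\delta\preceq X_{T_n}\preceq r+\delta$.*

*Proof.* Apply Lemma 4.1 with both signs.

For (1), take $\eta=\eta_n$ and $B=A$ (or $B=\varnothing$ if $A=\infty$). At $(\bar x,x_u)=(p,a)$ the linearized system is triangular, with the negative eigenvalues $2\beta-1$ and $\alpha pa(1-a)-1$. The fixed point $p^*$ is also linearly stable.

For (2), take $\eta=C\eta_n$ and $B=A\cup\{v\}$. Then $\bar x=p+O(\eta_n)$, so $x_v'=\sigma(h+\alpha px_v)-x_v+O(\eta_n)$. The point $s$ is a hyperbolic repeller and $w_n\gg\eta_n$. Hence $x_v$ leaves a fixed neighborhood of $s$ in time $O(\log n)$, on the side where it started, and then approaches $p$ or $a$.

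For (3), let $\eta$ be a small constant. The function $\bar x$ enters an $O(\eta)$-neighborhood of $r$. By Lemma 2.1(3), so does every $x_u$. This gives one of the two bounds.

For the other bound take $B=\varnothing$. If $r=p_+$, start from the trivial inequality $X_0\preceq1$. If $r=p_-$, note that $X_1$ contains a copy of $G(n,(1-e^{-1})\sigma(h))$, so that $X_1\succeq2x_0$ w.o.p., and start from $\bar x=x_0$ at time one. ∎

### 4.2. Proof of Proposition 3.1

The assertion on the complete and empty graphs is Corollary 4.2(3). For the first assertion, both copies $X,X'$ stay in $\mathcal E^A(C_0\delta)$ up to time $T_n$ w.o.p., and end in $\mathcal E^A$.

Say that a pair $e$ has class $|e\cap A|$, and give it the weight $m_e=M^{|e\cap A|}$, where $M$ is a large constant. The drift of $\mathsf d=\sum_{e\in X\triangle X'}m_e$ is
$$
-\mathsf d+\sum_em_e\,|\sigma_e(X)-\sigma_e(X')| .
$$

A path of length two which is present in only one of the graphs contains a disagreeing pair $uw$. Charge to $uw$ the effect of the path $u,w,z$ on $\sigma_{uz}$, and symmetrically with $u,w$ exchanged. The vertices $z\in A$ contribute $O(M^2\log n/n)$. There are at most $n(x^A_w+C_0\delta)$ other vertices $z$, and each changes $\sigma_{uz}$ by at most $\alpha[x^A_u(1-x^A_u)+O(\delta)]/n$.

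Up to $o(1)$, the total weighted charge on a disagreeing pair of class $0$, $1$ or $2$ is therefore at most
$$
2\beta+O(\delta),\qquad M[\alpha pa(1-a)+O(\delta)]+C,\qquad CM,
$$
respectively. For $M$ large and $\delta$ small, each is at most $1-c$ times the weight of the pair.

Thus $\mathsf d$ has drift at most $-c\,\mathsf d$ until one of the copies leaves $\mathcal E^A(C_0\delta)$. The probability of not coalescing by time $T_n$ is at most $M^2n^2e^{-cT_n}+O(n^{-\infty})$. For $A=\infty$ there is a single class, and the charge is $\varphi'(p^*)+O(\delta)$. ∎

## 5. Localization of the Gibbs measure

For a graph $Y$ on $U$, let
$$
\|Y-r\|_\square=n^{-2}\max_{R,R'\subset U}\Big|\sum_{u\in R,\,w\in R'}(Y_{uw}-r)\Big| .
$$
For a set $\mathcal A$ of graphs, write $Z_b(\mathcal A)=\sum_{Y\in\mathcal A}e^{H_b(Y)}$.

**Proposition 5.1.** *Let $r$ be a phase. Let $J\subset[0,1]$ be a closed interval, with $r$ in its interior, on which $r$ is the unique maximizer of $\Phi_r$. There is $\varepsilon>0$ such that the set*
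$$
\mathcal R_U=\{Y:\|Y-r\|_\square\le\varepsilon,\ d_u\in J\text{ for all }u\in U\}
$$
*has the following property. For all $\varepsilon',\delta'>0$ there is $c>0$ such that, for large $n$,*
$$
Z_b\big(\mathcal R_U\cap\{\|Y-r\|_\square\ge\varepsilon'\}\big)\le e^{-cn^2}Z_b(\mathcal R_U), \tag{5.1}
$$
$$
Z_b\big(\mathcal R_U\setminus\{r-\delta'\preceq Y\preceq r+\delta'\}\big)\le e^{-cn}Z_b(\mathcal R_U). \tag{5.2}
$$

We start with a variational lemma. For a graphon $W$, let
$$
\mathcal F(W)=\frac h2\int W+\frac\alpha6\,t(K_3,W)-\frac12\int I(W),
$$
where $t(K_3,W)$ is the triangle density. Fix a closed neighborhood $J'$ of $J$ in $[0,1]$ on which $r$ is still the unique maximizer of $\Phi_r$.

**Lemma 5.2.** *If $\varepsilon$ is small, the constant $r$ is the unique maximizer of $\mathcal F$ among the graphons with $\|W-r\|_\square\le2\varepsilon$ whose degree function is a.e. within $\varepsilon$ of $J$.*

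*Proof.* Write $W=r+D$ and $\bar D(x)=\int D(x,y)\,dy$. Let $\Lambda(z)=I(r+z)-I(r)-I'(r)z$, so that $\Lambda(z)\ge2z^2$. Since $I'(r)=h+\alpha r^2$,
$$
2[\mathcal F(W)-\mathcal F(r)]=\alpha r\|\bar D\|_2^2+\frac\alpha3\operatorname{tr}D^3-\iint\Lambda(D). \tag{5.3}
$$
We have $\|D\|_{\rm op}^4\le t(C_4,D)\le4\|D\|_\square$ by [14, Lemma 8.12]. Hence $|\operatorname{tr}D^3|\le C\varepsilon^{1/4}\iint\Lambda(D)$.

Note that $\Phi_r(r+z)-\Phi_r(r)=\alpha rz^2/2-\Lambda(z)$ and $\Lambda''(0)>2\alpha r$. So there are $c,\iota>0$ such that
$$
2\Lambda(z)\ge(1+c)\alpha rz^2\ \text{ if } r+z\in J',\qquad \Lambda(z)\ge(1+c)\alpha rz^2\ \text{ if }|z|\le2\iota .
$$

The set $B=\{|\bar D|>\iota\}$ has measure $m\le4\varepsilon/\iota$. Let $\tilde D(x)=\int_{B^c}D(x,y)\,dy$. Then $|\tilde D-\bar D|\le m\le\sqrt m\,\|\bar D\|_2/\iota$. By symmetry and Jensen's inequality, for small $\varepsilon$,
$$
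\iint\Lambda(D)\ge2\int_B\Lambda(\tilde D)+\int_{B^c}\Lambda(\tilde D)\ge(1+c)\alpha r\|\tilde D\|_2^2\ge\Big(1+\frac c2\Big)\alpha r\|\bar D\|_2^2 .
$$
Thus (5.3) is negative unless $D=0$. ∎

*Proof of Proposition 5.1.* We use the large deviation principle of Chatterjee and Varadhan [7] in the following form, which follows from Varadhan's lemma. For a set $\mathcal C$ of graphons which is closed in the cut distance, the total weight $e^H$ of the graphs in $\mathcal C$ is at most $\exp\{n^2\sup_{\mathcal C}\mathcal F+o(n^2)\}$. The perturbation $b$ and the missing vertices change the exponent by $o(n^2)$.

The function $\mathcal F$ is upper semicontinuous on the compact space of graphons, and the constraints in Lemma 5.2 are closed. So the left-hand side of (5.1) is at most $\exp\{n^2(\mathcal F(r)-c)\}$. Counting typical realizations of the Erdős–Rényi graph of density $r$ gives $Z_b(\mathcal R_U)\ge\exp\{n^2\mathcal F(r)-o(n^2)\}$. This proves (5.1).

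For (5.2) we use a cavity argument, similar to the one in [4]. Choose $\iota$ with $3\iota\le r\delta'$ and $[r-2\iota,r+2\iota]\subset J$. By (5.1), we may assume that $\|Y-r\|_\square\le\varepsilon'$, with $\varepsilon'$ as small as we wish. Below, $o'(1)$ tends to zero as $n\to\infty$ and then $\varepsilon'\to0$.

Let $Y$ be such a graph in the set on the left of (5.2). There are two cases.

- Some degree differs from $r$ by more than $\iota$. Let $B$ be the set of all such vertices. Then $|B|=o'(1)n$.
- Otherwise, some pair satisfies $|c_{uw}-r^2|>3\iota$, and hence $|c_{uw}-d_ud_w|>\iota$. Let $B=\{u\}$.

Fix $B$ and the restriction $Y^\circ$ of $Y$ to $U\setminus B$. Consider any extension of $Y^\circ$ in which $u\in B$ has $m_u$ neighbors outside $B$. By the bound on the cut norm, its energy is
$$
H_b(Y^\circ)+\sum_{u\in B}\Big(hm_u+\frac{\alpha rm_u^2}{2n}\Big)+o'(1)n|B| .
$$
There are at most $2^{|B|^2}$ choices for the edges inside $B$. It follows that the extensions of either type above have total weight at most
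$$
\exp\big\{H_b(Y^\circ)+n|B|\,[\Phi_r(r)-c+o'(1)]\big\},
$$
with $c=c(\iota)>0$. In the first case this holds because $m_u/n\in J'$ is at distance at least $\iota/2$ from $r$. In the second case it follows from Hoeffding's inequality for the intersection of a uniform set of given size with the neighborhood of $w$.

On the other hand, the extensions with $m_u=\lfloor rn\rfloor$ and no edge inside $B$ belong to $\mathcal R_U$. Their total weight is at least $\exp\{H_b(Y^\circ)+n|B|[\Phi_r(r)-o'(1)]\}$.

Summing over $Y^\circ$ and $B$ bounds the remaining weight by $\sum_{m\ge1}n^{m+1}e^{-cmn/2}\,Z_b(\mathcal R_U)$. ∎

*Proof of Proposition 3.2.* By [6, Theorems 4.1 and 4.2], since $\alpha>0$, the maximizers of $\mathcal F$ are constant and $\mu_n$ concentrates near them in the cut distance. They are therefore phases.

Change the constant graphon $p$ to $a$ on $[0,m]\times[m,1]$ and on the symmetric rectangle. This changes $\mathcal F$ by $m[\Phi(a)-\Phi(p)]+O(m^2)$, which is positive for small $m$. So $p^*$ is the only maximizer.

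By Lemma 2.1(3), Proposition 5.1 applies with $r=p^*$ and $J=[0,1]$. The claim follows from (5.2). ∎

## 6. The partition function of the bulk

From now on $r=p$. The interval $J$ starts slightly beyond $s$, on the side of $a$, and extends to the endpoint of $[0,1]$ on the side of $p$. This fixes $\varepsilon$ and $\mathcal R_U$. Let
$$
\mathcal G_U=\{Y:p-\delta\preceq Y\preceq p+\delta\}.
$$
Two applications of the Cauchy–Schwarz inequality give $\|Y-p\|_\square\le C\sqrt\delta$ on $\mathcal G_U$. We take $\delta$ so small that $\mathcal G_U\subset\mathcal R_U$ and $\|Y-p\|_\square\le\varepsilon/5$ on $\mathcal G_U$.

Let $Z_U(b)=Z_b(\mathcal G_U)$, and let $\nu_b$ be the probability measure proportional to $e^{H_b}$ on $\mathcal G_U$. Write $y_e=Y_e-p$, and let $\mathcal N(w)$ be the neighborhood of $w$ in $Y$.

Denote by $\langle b\rangle$ and ${\rm Var}(b)$ the mean and the variance of $b_e$ for a uniform pair $e$. Let $\bar b_u$ be the average of $b_{uw}$ over $w$, and ${\rm Var}(\bar b)$ its variance for a uniform vertex $u$.

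**Proposition 6.1.** *Under $\nu_b$ the following hold.*

1. *W.o.p., $p-C_0\eta_n\preceq Y\preceq p+C_0\eta_n$. For each fixed $R\subset U$, w.o.p. $|R\cap\mathcal N(w)|=p|R|+O(n\eta_n)$ for all $w$.*
2. *$E[y_ey_f]$ is $\tilde O(n^{-1})$ for distinct adjacent pairs, and $\tilde O(n^{-3/2})$ for disjoint pairs.*
3. *With $\ell=|V\setminus U|$,*
$$
\begin{aligned}
\log\frac{Z_U(b)}{Z_U(0)}={}&\frac pn\sum_eb_e+\frac\chi2\,(b_0-\alpha p^2\ell)\,\langle b\rangle\\
&+\frac14\Big[\omega\,{\rm Var}(b)+\frac{2\beta\omega}{1-\beta}{\rm Var}(\bar b)+\chi\langle b\rangle^2\Big]+\tilde O(n^{-1/2}).
\end{aligned}
$$

*Proof.* **Concentration.** Run the dynamics of $H_b$ from $\nu_b$. By (5.2), w.o.p. it starts in $\{p-\delta/C_0\preceq Y\preceq p+\delta/C_0\}$. By Corollary 4.2(1), it stays in $\mathcal G_U$ up to time $2T_n$. So it agrees w.o.p. with the dynamics whose exits from $\mathcal G_U$ are suppressed, and the latter preserves $\nu_b$. The same corollary then gives the first claim of (1).

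During $[T_n,2T_n]$, w.o.p. every pair is updated and all update probabilities are $p+O(\eta_n)$. Using the last uniform variable of each pair, we can sandwich $Y$ between Erdős–Rényi graphs of densities $p\pm C\eta_n$. Hoeffding's inequality gives the second claim.

**Products of edge variables.** Let
$$
\Delta_u=\frac1n\sum_wy_{uw},\qquad \Omega_{uv}=\frac1n\sum_{w\ne u,v}y_{uw}y_{vw},\qquad \xi_{uv}=c_{uv}-p^2 .
$$
All three are $\tilde O(n^{-1/2})$ w.o.p., and
$$
\xi_{uv}=p(\Delta_u+\Delta_v)+\Omega_{uv}-\frac{p^2(\ell+2)+2py_{uv}}n. \tag{6.1}
$$

Condition on all pairs outside a triangle-free set of at most four pairs. By (1), w.o.p. the restriction to $\mathcal G_U$ does not affect the conditional law. This law is a product measure with means $p+\alpha\omega\xi_e+\tilde O(1/n)$, tilted by $\exp(\alpha Y_eY_fY_g/n)$ for each two adjacent pairs $e,f$ in the set. Here $g$ is the pair that closes the triangle. Expanding the tilt to first order gives three facts.

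- A product of at most four variables $y_e$ in which some pair occurs exactly once has mean $\tilde O(n^{-1/2})$.
- A product over three or four distinct pairs containing no triangle has mean $\tilde O(n^{-3/2})$.
- For $e\ne f$,
$$
E[y_ey_f]=\alpha^2\omega^2E[\xi_e\xi_f]+\frac{\beta\omega}n\mathbf 1_{e\cap f\ne\varnothing}+\tilde O(n^{-3/2}). \tag{6.2}
$$

In the double sums defining $\Delta_u\Omega_e$ and $\Omega_e\Omega_f$, the second fact applies to all but $O(n)$ terms. The first applies to the other terms, except for the diagonal ones in $\Omega_e^2$. Hence
$$
E[\Delta_u\Omega_e]=\tilde O(n^{-3/2}),\qquad E[\Omega_e\Omega_f]=\frac{\omega^2}n\mathbf 1_{e=f}+\tilde O(n^{-3/2}).
$$
Writing $\Gamma_{uv}=E[\Delta_u\Delta_v]=\tilde O(1/n)$, we obtain
$$
E[\xi_e\xi_f]=p^2\sum_{u\in e,\,v\in f}\Gamma_{uv}+\frac{\omega^2}n\mathbf 1_{e=f}+\tilde O(n^{-3/2}). \tag{6.3}
$$

**Second moments.** Insert (6.2) and (6.3) into $\Gamma_{uv}=n^{-2}\sum_{w,w'}E[y_{uw}y_{vw'}]$. This gives
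$$
\Gamma_{uv}=\frac{\omega(1+\beta)}n\mathbf 1_{u=v}+\frac{\beta^2}{n^2}\sum_{w,w'}\big(\Gamma_{uv}+\Gamma_{uw'}+\Gamma_{wv}+\Gamma_{ww'}\big)+\tilde O(n^{-3/2}).
$$
Diagonal entries among the last three summands contribute only $\tilde O(n^{-2})$. Since $4\beta^2<1$, taking the maximum over $u\ne v$ shows that the off-diagonal entries are $\tilde O(n^{-3/2})$. It follows that $\Gamma_{uu}=\omega/((1-\beta)n)+\tilde O(n^{-3/2})$.

By (6.2) and (6.3), this proves (2). It also gives, up to $\tilde O(n^{-1/2})$,
$$
nE[\Omega_e]=\frac{\beta\omega}{1-\beta},\qquad nE[\xi_e^2]=\frac{2p^2\omega}{1-\beta}+\omega^2. \tag{6.4}
$$

**First moments.** Let $m_e=nE[y_e]$. A Taylor expansion of the conditional probability of $e$ gives
$$
E[y_e]=\omega\Big(\frac{b_e}n+\alpha E[\xi_e]\Big)+\frac{\alpha^2\omega(1-2p)}2E[\xi_e^2]+\tilde O(n^{-3/2}).
$$
Combine this with (6.1) and (6.4). Since $2\beta<1$, we first get $\max|m_e|=\tilde O(1)$, and then
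$$
m_{uv}=\omega\,(b_{uv}+b_0-\alpha p^2\ell)+\beta(\bar m_u+\bar m_v)+\tilde O(n^{-1/2}).
$$
Averaging over one vertex, and then over both, solves this system:
$$
m_{uv}=\chi\big(b_0-\alpha p^2\ell+\langle b\rangle\big)+\omega\big(b_{uv}-\langle b\rangle\big)+\frac{\beta\omega}{1-\beta}\big(\bar b_u+\bar b_v-2\langle b\rangle\big)+\tilde O(n^{-1/2}).
$$
Finally,
$$
\frac d{dt}\log Z_U(tb)=\frac1n\sum_eb_e\Big(p+\frac{m_e}n\Big),
$$
with $m_e$ computed under $\nu_{tb}$. Integrating over $t\in[0,1]$ gives (3). ∎

## 7. The reduced equation

In this section we prove Proposition 3.3. Fix $A$ with $|A|=k\le k_n+1$.

### 7.1. The law of one degree

Let $v\notin A$, $S=A\cup\{v\}$ and $U=V\setminus S$. A graph $X$ is determined by its restriction $Y$ to $U$, its restriction to $S$, and the sets $R_i\subset U$ of neighbors of the vertices $i\in S$. We call these sets the rows. With $b_{uw}=\alpha\,\#\{i\in S:u,w\in R_i\}$,
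$$
H(X)=H_b(Y)+h\sum_{i\in S}|R_i|+\sum_{\{i,l\}\subset S}X_{il}\Big(h+\frac{\alpha|R_i\cap R_l|}n\Big)+\frac\alpha n\,t(X|_S).
$$
The last term is $\tilde O(1/n)$.

Let $J_a$ be the closed interval from $s$ to the endpoint of $[0,1]$ on the side of $a$. Define
$$
\mathcal K=\{Y\in\mathcal G_U,\ d_u(X)\in J_a\text{ for }u\in A\},\qquad \mathcal K_j=\mathcal K\cap\{nd_v=j\},\qquad \pi(j)=\mu_n(\mathcal K_j).
$$
On $\mathcal K_j$, given the rows and $X|_S$, the graph $Y$ has law $\nu_b$.

**Lemma 7.1.** *There is $M=M(n,k)>0$ such that the following hold.*

1. *For all $j$, $\pi(j)\le M\exp\{n\Phi(j/n)+C\log^2n\}$. The part of $\mathcal K_j$ where some $u\in A$ has $|d_u-s|\le1/n$ satisfies this bound with the additional factor $e^{-n[\Phi(a)-\Phi(s)]}$.*
2. *If $q\in\{p,s\}$ and $|j/n-q|\le2w_n$, then*
$$
\pi(j)=\frac{M\,(1+\tilde O(n^{-1/2}))}{\sqrt{q(1-q)}}\exp\big\{n\Phi(j/n)+\Psi(q)+k[K(q,a)-K(q,p)]\big\}.
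$$
3. *For such $j$, under $\mu_n(\cdot\,|\,\mathcal K_j)$, w.o.p. $x-C\eta_n\preceq X\preceq x+C\eta_n$, where $x=x^A$ off $v$ and $x_v=j/n$.*

*Proof.* Let $m_i=|R_i|=nq_i$. Sum over $Y\in\mathcal G_U$ by Proposition 6.1(3). Each choice of the rows and of $X|_S$ then has weight
$$
Z_U(0)\exp\Big\{\sum_{i\in S}\Big(hm_i+\frac{\alpha pm_i(m_i-1)}{2n}\Big)+O(\log^2n)\Big\}.
$$
Thus the graphs with given $(m_i)$ have total weight
$$
Z_U(0)\exp\Big\{n\sum_{i\in S}\Phi(q_i)+O(\log^2n)\Big\}. \tag{7.1}
$$

Recall that $\Phi(q)\le\Phi(a)-c(q-a)^2$ on $[0,1]$, and that $n\eta_n^2=\log^4n$. By these bounds and Hoeffding's inequality, up to a relative error $O(n^{-\infty})$ we may assume that
$$
|q_u-a|\le\eta_n\ \ (u\in A),\qquad \Big|\frac{|R_i\cap R_l|}n-q_iq_l\Big|\le\eta_n\ \ (i\ne l).
$$
The constraints $d_u\in J_a$ are then automatic. Together with Proposition 6.1(1), this proves (3).

For such rows, up to $\tilde O(n^{-1/2})$,
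$$
\langle b\rangle=\alpha\sum_iq_i^2,\qquad {\rm Var}(b)=\alpha^2\sum_iq_i^2(1-q_i^2),\qquad {\rm Var}(\bar b)=\alpha^2\sum_iq_i^3(1-q_i).
$$
In these expressions we may replace $q_u$ by $a$ for $u\in A$, and $q_v$ by $q$. Also $m_v=j+O(\log n)$ and $\Phi'(q)=0$, so $n\Phi(q_v)=n\Phi(j/n)+\tilde O(n^{-1/2})$.

Up to a factor $1+\tilde O(n^{-1/2})$, the dependence on $j$ and $q$ therefore comes from three factors.

The row of $v$ contributes, by Stirling's formula,
$$
\binom{|U|}{m_v}e^{hm_v+\alpha pm_v(m_v-1)/(2n)}\simeq\frac{(1-q)^{k+1}}{\sqrt{2\pi nq(1-q)}}\,e^{n\Phi(j/n)-\alpha pq/2}.
$$
The sum over the edges between $v$ and $A$ contributes $(1+e^{h+\alpha qa})^k$. The remaining terms of Proposition 6.1(3) contribute the exponential of
$$
\frac{\alpha\chi q^2}2\big[b_0-\alpha p^2(k+1)\big]+\frac{\alpha^2}4\Big[\omega q^2(1-q^2)+\frac{2\beta\omega}{1-\beta}q^3(1-q)+\chi\,(q^4+2kq^2a^2)\Big].
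$$
Since $1-q=(1+e^{h+\alpha pq})^{-1}$, the product of the three factors has the form stated in (2).

The constant $M$, multiplied by the normalizing constant of $\mu_n$, equals $Z_U(0)\exp\{nk\Phi(a)+O(\log^2n)\}$. So (1) follows from (7.1). ∎

Consider the rates at which the degree of $v$ increases and decreases within $\mathcal K$:
$$
r^+(X)=\sum_{w:\,X_{vw}=0}\sigma_{vw}\,\mathbf 1\{X+vw\in\mathcal K\},\qquad r^-(X)=\sum_{w:\,X_{vw}=1}(1-\sigma_{vw})\,\mathbf 1\{X-vw\in\mathcal K\}.
$$
Let $\bar r^+_j=(n-j)\,\sigma(h+\alpha pj/n)$ and $\bar r_j^-=j\,[1-\sigma(h+\alpha pj/n)]$.

**Lemma 7.2.** *For $|j/n-s|\le2w_n$, the mean of $|r^\pm-\bar r^\pm_j|$ under $\mu_n(\cdot\,|\,\mathcal K_j)$ is $\tilde O(n^{1/4})$.*

*Proof.* Condition on the rows and on $X|_S$. The vertices $w\in A$ contribute $O(\log n)$. For $w\in U$ the indicators equal one, and
$$
c_{vw}=\frac{pj}n+z_w+O\Big(\frac{\log n}n\Big),\qquad z_w=\frac1n\sum_{u\in R_v\setminus\{w\}}y_{uw}.
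$$
By Taylor's formula,
$$
|r^\pm-\bar r_j^\pm|\le C\Big|\sum_{w\in R'}z_w\Big|+C\sum_wz_w^2+C\log n,
$$
where $R'$ is $U\setminus R_v$ or $R_v$. Proposition 6.1(2) gives $E\sum_wz_w^2=\tilde O(1)$ and $E(\sum_{w\in R'}z_w)^2=\tilde O(n^{1/2})$. ∎

### 7.2. The test function

To fix the orientation, we assume that $p=p_+$. If $p=p_-$, the function $g$ below is taken decreasing, equal to one on the side of $p$, and the argument is the same.

Let $j_\pm=\lfloor n(s\pm w_n)\rfloor$. By reversibility, the conductance between $\mathcal K_j$ and $\mathcal K_{j+1}$ is
$$
C(j)=\mu_n[r^+;\mathcal K_j]=\mu_n[r^-;\mathcal K_{j+1}].
$$
It does not depend on the choice of $v$. Set
$$
{\rm cap}=\Big(\sum_{j_-\le j<j_+}C(j)^{-1}\Big)^{-1}.
$$
Let $g=0$ up to $j_-$ and $g=1$ from $j_+$ on, with $g(j+1)-g(j)={\rm cap}/C(j)$ in between. Define
$$
Q=Q_0\prod_{u\notin A}g(nd_u),\qquad Q_0=\mathbf 1\{\|X-p\|_\square\le\varepsilon/2\}\prod_{u\in A}\mathbf 1\{d_u\in J_a\}.
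$$

On $\mathcal K$ we have $Q=g(nd_v)$, while $Q(X)>0$ implies $Y\in\mathcal R_U$. Apply (5.2) for each value of the rows and of $X|_S$. This gives
$$
\mu_n[Q]=(1+O(e^{-cn}))\sum_jg(j)\pi(j).
$$
By Lemma 7.1, this sum is carried by $|j/n-p|\le w_n$ up to a relative error $O(n^{-\infty})$. Moreover, the probability measure $Q\mu_n/\mu_n[Q]$ gives overwhelming probability to $\mathcal E^A$.

Lemma 7.2 gives $C(j)=ns(1-s)\pi(j)(1+\tilde O(n^{-1/2}))$. We can now evaluate the Gaussian sums at $s$ and at $p$ by Lemma 7.1(2):
$$
\frac{{\rm cap}}{\mu_n[Q]}=\frac{1+\tilde O(n^{-1/2})}{2\pi}\sqrt{s(1-s)\Phi''(s)\;\omega|\Phi''(p)|}\;\,e^{-\gamma n+\Psi(s)-\Psi(p)}\rho^k .
$$
Since $s(1-s)\Phi''(s)=\alpha ps(1-s)-1$ and $\omega|\Phi''(p)|=1-\beta$, this says that
$$
\frac{\theta_n\,{\rm cap}}{\mu_n[Q]}=\frac{\rho^k}n\big(1+\tilde O(n^{-1/2})\big). \tag{7.2}
$$

### 7.3. Proof of Proposition 3.3

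Multiply (3.2) by $Q$ and integrate against $\mu_n$. Let $\bar G(A)=\mu_n[GQ]/\mu_n[Q]$, which has the stated properties. By (3.3),
$$
\lambda[f(A)-\bar G(A)]=-\frac{\theta_n\,\mathscr D}{\mu_n[Q]}+O(n^{-\infty}),\qquad \mathscr D=\sum_e\sum_{X:\,X_e=0}\mu_n(X)\,\sigma_e\,\nabla_eF\,\nabla_eQ ,
$$
where $\nabla_eF=F(X+e)-F(X)$.

**Transitions that change $Q_0$.** Their contribution is at most $n^2$ times the measure of the graphs with $Q>0$ that satisfy one of two conditions: $\|X-p\|_\square\ge\varepsilon/3$, or $|d_u-s|\le1/n$ for some $u\in A$. By (5.1), (5.2) and Lemma 7.1(1), this measure is at most
$$
\big(e^{-cn^2}+e^{-n[\Phi(a)-\Phi(s)]+C\log^2n}\big)\,\mu_n[Q].
$$
Since $\Phi(a)-\Phi(s)>\gamma$, the contribution remains exponentially small after multiplication by $\theta_n/\mu_n[Q]$.

**The other transitions.** Only those with $Q_0=1$ at both ends matter. For them, the product rule gives
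$$
\nabla_eQ=\sum_{v\in e\setminus A}\big[g(nd_v+1)-g(nd_v)\big]\,Q_{v,e}.
$$
Here $Q_{v,vw}$ is the product of $g(nd_u)$ over $u\notin A\cup\{v,w\}$, multiplied by $\frac12[g(nd_w)+g(nd_w+1)]$ if $w\notin A$. Set $Q_{v,e}=0$ unless $Q_0=1$ at both ends. These transitions contribute $\sum_{v\notin A}\mathscr D_v$, where
$$
\mathscr D_v=\sum_{j_-\le j<j_+}\frac{{\rm cap}}{C(j)}\sum_w\ \sum_{X:\,X_{vw}=0,\ nd_v=j}\mu_n(X)\,\sigma_{vw}\,Q_{v,vw}\,\nabla_{vw}F .
$$
Define $\Theta_v=-\theta_n\mathscr D_v/\mu_n[Q]$. If $G$ is decreasing, then so is $F$, by the grand coupling. In that case $\Theta_v\ge0$.

**Evaluation of $\mathscr D_v$.** If $X$ and $X+vw$ are both in $\mathcal K$, then $Q_{v,vw}=1$. If they are not both in $\mathcal K$ and $Q_{v,vw}>0$, then $Y\in\mathcal R_U\setminus\mathcal G_U$ and the constraints on $A$ hold. By (5.2), such graphs have measure at most $e^{-cn}\pi(j)$.

Up to $O(n^{-\infty})\pi(j)$, the inner double sum is therefore
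$$
\mu_n[Fr^-;\mathcal K_{j+1}]-\mu_n[Fr^+;\mathcal K_j].
$$
Let $\bar F(j)=\mu_n[F\,|\,\mathcal K_j]$. By Lemma 7.2, and since $\bar r_j^\pm$ is of order $n$, this difference equals
$$
C(j)\big[\bar F(j+1)-\bar F(j)+\tilde O(n^{-3/4})\big].
$$
There are $\tilde O(n^{1/2})$ values of $j$, and the sum telescopes:
$$
\mathscr D_v={\rm cap}\,\big[\bar F(j_+)-\bar F(j_-)+\tilde O(n^{-1/4})\big].
$$
By Lemma 7.1(3), Corollary 4.2(2) and (3.3), we have $\bar F(j_+)=f(A)$ and $\bar F(j_-)=f(A\cup\{v\})$ up to $O(n^{-\infty})$. The formula for $\Theta_v$ now follows from (7.2). ∎

## 8. Explosion

We prove Proposition 3.4, first for $p=p_+$. Fix $\lambda>0$, a set $A$ with $|A|=k_n$, and $v\notin A$. Let
$$
G_v=\mathbf 1\{X\preceq x^{A\cup\{v\}}+\delta\}.
$$
This function is decreasing and equals one on $\mathcal E^{A\cup\{v\}}$. We apply Proposition 3.3 to it twice.

At the set $A\cup\{v\}$, all terms $\Theta$ are nonnegative. Hence $f(A\cup\{v\})\ge1-O(n^{-\infty})$.

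At the set $A$, the terms are again nonnegative, so $\Theta_v\le\lambda+O(n^{-\infty})$. Since $\rho^{k_n}\ge n^2$, this gives $f(A\cup\{v\})-f(A)\le\tilde O(n^{-1/4})$.

Thus $f(A)\ge1-\tilde O(n^{-1/4})$. Let $\mathbf e$ be an independent exponential time of mean $\theta_n/\lambda$. By (3.2) and (3.3), uniformly in $X\in\mathcal E^A$ and $v\notin A$,
$$
\mathbf P_X[G_v(X_{\mathbf e})=0]=\tilde O(n^{-1/4}).
$$
Let $B=A\cup\{v\notin A:G_v(X_{\mathbf e})=0\}$. By Markov's inequality, $|B|\le n^{7/8}$ with probability $1-o(1)$.

For $v\notin B$, the graph $X_{\mathbf e}$ satisfies $d_v\le a+\delta$, and $c_{vw}\le(a+\delta)(p+\delta)$ for every $w$. Put
$$
y=\sqrt{(a+\delta)(p+\delta)} .
$$
By Lemma 2.1(2), $y<p_0$ if $\delta$ is small. Then $X_{\mathbf e}\preceq x$, where $x=y$ off $B$ and $x=1$ on $B$. By Corollary 4.2(3), $X_{\mathbf e+T_n}\in\mathcal E^\infty$ with probability $1-o(1)$. Therefore
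$$
\mathbf P_X[\tau_n>\epsilon\theta_n]\le e^{-\lambda\epsilon}+o(1).
$$
Letting $\lambda\to\infty$ completes the proof in this case.

If $p=p_-$, take $G_v=\mathbf 1\{X\succeq x^{A\cup\{v\}}-\delta\}$ and $y=\sqrt{(a-\delta)(p-\delta)}>p_0$. The same argument gives $X_{\mathbf e}\succeq x$, with $x=y$ off $B$ and $x=p-\delta$ on $B$. We conclude as before. ∎

## 9. Proof of Lemma 2.1

The second derivative $\Phi_r''(q)=\alpha r-1/(q(1-q))$ is positive exactly on an interval symmetric about $1/2$, possibly empty. This has two consequences. If $\Phi_r'$ has more than one zero, it has zeros on both sides of $1/2$. If $\Phi_r$ has two local maxima, they lie on opposite sides of $1/2$, and there are exactly three critical points, all nondegenerate. This proves (1).

We have $\Phi(q)-\Phi(1-q)=(2q-1)(2h+\alpha p)/2$. So $(2p-1)(2h+\alpha p)<0$ implies (U). Conversely, assume (U) and $(2p-1)(2h+\alpha p)\ge0$. Then $\Phi(1-a)\ge\Phi(a)$. So $1-a$ is a second global maximum and must equal $p$, a contradiction.

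Next, note that $\varphi(x)<x$ exactly on $(p_-,p_0)\cup(p_+,1]$. Also, if $q$ is a critical point of $\Phi_r$, then $\varphi(\sqrt{qr})=q$.

Let $p=p_+$ and $x=\sqrt{ap}$. If $a>p$, then $x>p_+$ and $\varphi(x)=a>x$, which is impossible. So $a<p$ and $\varphi(x)<x<p_+$. Hence $x\in(p_-,p_0)$ and $a=\varphi(x)>p_-$. The case $p=p_-$ is symmetric, and (2) follows.

For (3), suppose first that $p=p_+$. Then $\Phi'(1-p)=2h+\alpha p<0$, so $a<1-p$. Thus
$$
p_-<a<1-p_+<\tfrac13<p_+/2 .
$$
For $q\ge1/2$, it follows that $\Phi_{p_-}'(q)\le h+\alpha p_-<h+\alpha p_+/2<0$. Hence $\Phi'_{p_-}$ has only one zero.

Suppose now that $p=p_-$. Then $p<1/2$ and $h>-\alpha p_-/2$. Assume that $q<1/2$ is a zero of $\Phi'_{p_+}$, and let $x=\sqrt{qp_+}$. Since $\varphi(x)=q<x$, we have $x>p_-$, and so $q>p_-$. But then
$$
\log\frac q{1-q}=h+\alpha p_+q>\alpha p_-\Big(p_+-\frac12\Big)>0,
$$
a contradiction. Hence $\Phi_{p_+}'$ has only one zero. ∎
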